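\documentclass[prl,amsmath,amssymb]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\beps}{{\boldsymbol\epsilon}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Quenches into Anderson Models: \\ No Stationary State in Any Dimension and at Any Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that free lattice fermions quenched into a random potential do not reach a stationary state. This holds in every dimension and at every disorder strength, whether or not extended states coexist with the localized ones. Among all initial states prepared independently of the potential, the only exceptions are mixtures of infinite-temperature states. Starting from a Fermi sea or a N\'eel state, almost surely every nonconstant number-conserving local observable keeps fluctuating in the thermodynamic limit, and the generalized Gibbs ensemble overestimates every density-density correlation. The proofs rest on a theorem that carries the nonvanishing of matrix elements from a single finite cluster to all eigenfunctions of the infinite random system.
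\end{abstract}

\maketitle

An isolated quantum system never stops evolving, and yet its small parts often come to rest. Explaining when they do is an old problem of statistical mechanics~\cite{vN}, which quench experiments with cold atoms have made a practical one~\cite{Trotzky}. For free particles on a clean lattice, there are now rigorous conditions under which local observables relax~\cite{Cramer,Gluza,Murthy} to a generalized Gibbs ensemble (GGE)~\cite{Rigol}.

Disorder changes this picture. Assuming nondegenerate gaps, Ziraldo, Silva and Santoro~\cite{ZSS} wrote the time variance of the Green's function of a finite $XX$ chain as a sum over pairs of eigenstates. They showed that it vanishes with the size for extended states, and found numerically that it saturates for localized ones. They proposed that the final Hamiltonian alone decides whether a stationary state exists, and they left open the three-dimensional Anderson model, which has a mobility edge.

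Numerical work on several models supports their proposal~\cite{ZS,Gramsch,Lydzba}. The general analytical bounds, however, are upper bounds, which serve to prove relaxation~\cite{Lydzba}. Isolated bound states are known to cause lasting oscillations, with amplitudes given by matrix elements of the initial state~\cite{Stefanucci,Murthy}. For a random system we know of no proof that these matrix elements are nonzero, nor that a continuum of extended states cannot cancel the oscillations.

Here we prove both statements. This establishes the persistence of fluctuations seen in Ref.~\cite{ZSS} and settles the case with a mobility edge. We then extend the result from one-body to many-body observables, and determine exactly which initial states escape it. The longer proofs are in the Supplementary Material (SM) below.

We consider spinless fermions on $\Z^d$, $d\ge1$, with
\begin{equation}
\hat H=\sum_{x,y}h_{xy}\,\hat c^\dagger_x\hat c_y,\qquad h=K+V .
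\end{equation}
The hopping $K$ is real, symmetric and bounded, and $K_{xy}\neq0$ exactly when $x,y$ are nearest neighbors. The on-site potentials $V_x$ are independent and uniformly bounded, with uniformly bounded probability densities. The initial state $\rho$ is any parity-even state, pure or mixed, Gaussian or not. Neither $K$ nor $\rho$ depends on $V$. If they are random and independent of $V$, we condition on them. For $d=1$, a Jordan-Wigner transformation turns this into the disordered $XX$ chain of Ref.~\cite{ZSS}.

A local operator $\hat A$ is a polynomial in finitely many $\hat c_x,\hat c_x^\dagger$. Its expectation $A(t)=\rho(e^{i\hat Ht}\hat Ae^{-i\hat Ht})$ in the infinite system has the time variance
\begin{equation}
\delta_A^2(T)=\frac1T\int_0^T|A(t)|^2dt-\Big|\frac1T\int_0^TA(t)\,dt\Big|^2 ,
\end{equation}
which tends to zero if $A(t)$ relaxes. Reference~\cite{ZSS} takes the limits in the other order, and we treat that order too. Let $h_L$ act on $\Lambda_L=[-L,L]^d$ with open, periodic or antiperiodic boundary conditions. Let $\rho_L$ be states independent of $V$ that converge to $\rho$ on each local operator. We write $\delta^2_{A,L}$ for the variance of this finite system at $T=\infty$. For $\hat A=\hat c_x^\dagger\hat c_y$ we write $G_{xy}(t)$, $\delta^2_{xy}(T)$ and $\delta^2_{xy,L}$.

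Let $u_\mu$ be the normalized real eigenfunctions of $h$ in $\ell^2(\Z^d)$, with energies $\epsilon_\mu$. Almost surely they are simple and vanish nowhere (Lemma~\ref{l:nodes}). They need not form a basis, since $h$ may also have continuous spectrum. We call $u_\mu$ \emph{localized} if it decays faster than every power. The only input about localization that we need is
\begin{center}
(L)\quad almost surely, $h$ has infinitely many localized eigenfunctions.
\end{center}
For constant hopping and identically distributed $V_x$, (L) holds \emph{in every dimension and at every disorder strength}. Indeed, near the band edges the spectrum is dense pure point with exponentially decaying eigenfunctions~\cite{Loc}. The whole spectrum is of this kind at large disorder~\cite{Loc}. The same is true in chains with i.i.d.\ potentials and i.i.d.\ hoppings bounded away from zero~\cite{DSS}.

With $G_{\mu\nu}=\sum_{x,y}u_\mu(x)G_{xy}(0)u_\nu(y)$, define
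\begin{equation}\label{e:Delta}
\Delta_{xy}=\sum_{\mu\ne\nu}u_\mu(x)^2\,u_\nu(y)^2\,|G_{\mu\nu}|^2 .
\end{equation}
Let $\Delta^{\rm loc}_{xy}$ be the same sum over localized eigenfunctions only. Equation~\eqref{e:Delta} has the form found in Ref.~\cite{ZSS}, but it refers to the infinite system and runs over its point spectrum alone.

\begin{theorem}\label{t:one}
The following hold almost surely, for all $x,y$.

(a) Unless $G(0)$ is a multiple of the identity, every term of \eqref{e:Delta} is strictly positive.

(b) $\liminf_{L}\delta^2_{xy,L}\ge\Delta^{\rm loc}_{xy}$. If all $u_\mu$ are localized, then $\lim_L\delta^2_{xy,L}=\Delta_{xy}$, whatever the continuous spectrum.

(c) $\limsup_{T}\delta^2_{xy}(T)\ge\Delta_{xy}$.

In addition, for each $\eta>0$ the probability that $\delta^2_{xy}(T)<\Delta_{xy}-\eta$ tends to zero as $T\to\infty$.
\end{theorem}

The exception in (a) is necessary, because a multiple of the identity does not evolve. In every other case, under (L), the density fluctuates forever at \emph{every} site of almost every sample. For the clean-to-disordered quench of Ref.~\cite{ZSS}, bounded convergence shows that the disorder average of $\delta^2_{xx,L}$ tends to the strictly positive average of $\Delta_{xx}$. This is the plateau observed there.

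The difficulty in (a) is that the eigenvalues are dense. There is then no analytic perturbation theory in $V$, and the usual argument that a matrix element is generically nonzero is unavailable. We replace it as follows.

Let $P(f_1,\dots,f_n)$ be a continuous polynomial on complex $\ell^2(\Z^d)$, homogeneous in each argument. For a set of sites $\Lambda$, let $h_\Lambda$ be the restriction of $h$ to $\Lambda$. We call $P$ \emph{detectable} if, for some finite $\Lambda$ and some real potential on $\Lambda$, the matrix $h_\Lambda$ has $n$ distinct simple eigenvalues whose eigenvectors, extended by zero, give $P\ne0$. This test potential is arbitrary: it need not lie in the support of the disorder.

\begin{theorem}[Transfer]\label{t:transfer}
If $P$ is detectable, then almost surely $P(u_{\mu_1},\dots,u_{\mu_n})\ne0$ for all distinct $\mu_1,\dots,\mu_n$.
\end{theorem}

The proof in the SM holds the $n$ energies fixed and treats $n$ of the potentials as unknowns. The infinite exterior of a box then acts only through fixed boundary terms, and the problem becomes algebraic. No assumption on the decay of the $u_\mu$ or on the rest of the spectrum is used.

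As a first example take a set $X$ of $n$ sites and $P=\det[f_i(x)]_{i\le n,\,x\in X}$. It is detected on $\Lambda=X$ by any potential with simple spectrum. Hence, almost surely,
\begin{equation}\label{e:minors}
\det[u_{\mu_i}(x)]_{i\le n,\,x\in X}\ne0\quad\text{for every finite $X$ and all distinct $\mu_i$.}
\end{equation}

Next put $\hat c^+(f)=\sum_xf(x)\hat c_x^\dagger$ and $\hat c^-(f)=\sum_xf(x)\hat c_x$. These operators have norm $\|f\|$ and evolve into $\hat c^\pm(e^{\pm iht}f)$. Define
\begin{equation}
R_k(f_1,\dots,f_{2k})=\rho\big(\hat c^+(f_1)\cdots\hat c^+(f_k)\,\hat c^-(f_{k+1})\cdots\hat c^-(f_{2k})\big),
\end{equation}
so that $G_{\mu\nu}=R_1(u_\mu,u_\nu)$. If $G(0)$ is not a multiple of the identity, two sites suffice to detect $R_1$, and there are two cases.
\begin{itemize}
\item[(i)] $G_{xy}(0)\ne0$ for some $x\ne y$. Take $\Lambda=\{x,y\}$ and $V_x-V_y$ large. The eigenvectors approach $f=\delta_x$ and $g=\delta_y$, and $R_1(f,g)\ne0$.
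\item[(ii)] $G(0)$ is diagonal, and $G_{xx}(0)\ne G_{yy}(0)$ on some bond. Take $\Lambda=\{x,y\}$ and $V_x=V_y$. The eigenvectors are $f,g=(\delta_x\pm\delta_y)/\sqrt2$, and $R_1(f,g)=[G_{xx}(0)-G_{yy}(0)]/2\ne0$.
\end{itemize}
Theorem~\ref{t:transfer} and \eqref{e:minors} with $n=1$ now give Theorem~\ref{t:one}(a).

The remaining lower bounds are best stated for a general observable. A nonconstant number-conserving local operator has the normal-ordered form
\begin{equation}
\hat A=\sum\alpha_{x_1\dots x_{2k}}\,\hat c^\dagger_{x_1}\cdots\hat c^\dagger_{x_k}\hat c_{x_{k+1}}\cdots\hat c_{x_{2k}}+\text{lower degree},
\end{equation}
where $k\ge1$, and $\alpha\ne0$ is antisymmetric in its first $k$ and in its last $k$ indices. We regard $\alpha$ as a multilinear form. To each list $\bmu$ of $2k$ distinct labels, with $\mu_1<\dots<\mu_k$ and $\mu_{k+1}<\dots<\mu_{2k}$, we attach a frequency and an amplitude,
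\begin{equation}\label{e:lines}
\Omega_\bmu=\sum_{i\le k}\epsilon_{\mu_i}-\sum_{i>k}\epsilon_{\mu_i},\qquad
a_\bmu=(k!)^2\,\alpha(u_{\mu_1},\dots,u_{\mu_{2k}})\,R_k(u_{\mu_1},\dots,u_{\mu_{2k}}).
\end{equation}
Let $\Delta_A=\sum_\bmu|a_\bmu|^2$, and let $\Delta_A^{\rm loc}$ be the sum over localized eigenfunctions only.

\begin{proposition}\label{p:lines}
Almost surely, for all such $\hat A$ at once,
\[
\liminf_{L\to\infty}\delta^2_{A,L}\ge\Delta_A^{\rm loc},\qquad \limsup_{T\to\infty}\delta_A^2(T)\ge\Delta_A .
\]
For each $\hat A$ and $\eta>0$, the probability that $\delta^2_A(T)<\Delta_A-\eta$ tends to zero as $T\to\infty$.
\end{proposition}

For $k=1$ this gives all of Theorem~\ref{t:one} beyond (a), except the limit in (b). That limit and the proposition are proved in the SM. The continuum cannot cancel a line $\Omega_\bmu$ for the following reason. Changing one potential by an amount of order $1/T$ shifts the line by an amount that is resolved within the time $T$. The continuum waves spend a vanishing fraction of that time on the altered site, so they cannot follow the shift.

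We can now treat all observables together. Call $\rho$ \emph{periodic and clustering} if it is invariant under some nontrivial lattice translation $\tau$, and $\rho(\hat A\,\tau^m\hat B)\to\rho(\hat A)\rho(\hat B)$ as $m\to\infty$ for all even local $\hat A,\hat B$. Partially filled Fermi seas and N\'eel states have this property, and their $G(0)$ is not a multiple of the identity.

\begin{theorem}\label{t:all}
Assume (L). Let $\rho$ be periodic and clustering, with $G(0)$ not a multiple of the identity. Then almost surely every nonconstant number-conserving local operator satisfies $\liminf_L\delta^2_{A,L}>0$ and $\limsup_T\delta^2_A(T)>0$.
\end{theorem}

\emph{Proof.} Take $f,g$ from (i) or (ii), and let $\hat B=\hat c^+(f)\hat c^-(g)$, so that $\rho(\hat B)\ne0$. By clustering, $\rho(\tau^{m_1}\hat B\cdots\tau^{m_k}\hat B)\ne0$ for suitable widely spaced $m_j$. Up to a sign, this is $R_k$ evaluated on the translates of $f$ and $g$.

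Let $\Lambda$ be the union of the $k$ translated pairs of sites. No hopping joins different pairs. On each pair choose the potential as in (i) or (ii), and add a generic constant per pair to make the spectrum simple. This detects $R_k$. By Theorem~\ref{t:transfer}, almost surely $R_k\ne0$ on all distinct eigenfunctions, for every $k$.

Now let $X$ be the support of $\hat A$, and take $2k$ disjoint groups of $|X|$ localized eigenfunctions. By \eqref{e:minors}, each group restricts to a basis of $\C^X$. So $\alpha$ is nonzero on some choice of one function from each group. Thus $\Delta_A^{\rm loc}>0$, and Proposition~\ref{p:lines} applies. \eop

In the $XX$ chain this covers, for example, $\hat\sigma^z_i\hat\sigma^z_j$ and $\hat\sigma^x_i\hat\sigma^x_j+\hat\sigma^y_i\hat\sigma^y_j$ at all distances.

To what extent is the initial state irrelevant, as proposed in Ref.~\cite{ZSS}? Let $\rho_p$ be the infinite-temperature state in which each site is occupied independently with probability $p\in[0,1]$. It is Gaussian with $G(0)=p\,\mathbb 1$, so it is stationary for every $h$. Mixtures of these states are the only exceptions, and no periodicity or clustering is needed to see this.

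\begin{theorem}\label{t:states}
Assume (L). If $\rho$ is not a mixture of the states $\rho_p$, then almost surely some Hermitian local operator has $\liminf_T\delta_A^2(T)>0$.
\end{theorem}

\emph{Proof.} For subsets $I\ne J$ with $I\cup J=\{1,\dots,n\}$, put
\[
\hat B_{IJ}=\prod_{i\in I}\hat c^+(f_i)\prod_{j\in J}\hat c^-(f_j),\qquad P_{IJ}=\rho(\hat B_{IJ}).
\]
Suppose that some $P_{IJ}$ is detectable, and set $f_i=u_i$. Almost surely $b=P_{IJ}\ne0$. The frequency $\Omega=\sum_I\epsilon_i-\sum_J\epsilon_j$ is also nonzero, by Lemma~\ref{l:squares}. The expectation of $\hat B_{IJ}+\hat B_{IJ}^\dagger$ is then $2|b|\cos(\Omega t+\theta)$, whose standard deviation in time tends to $\sqrt2|b|$. Truncating the $u_i$ gives a Hermitian local $\hat A$ within norm distance $|b|$ of this operator. Hence $\liminf_T\delta_A(T)\ge(\sqrt2-1)|b|$.

Suppose instead that no $P_{IJ}$ is detectable. Take a cube $\Lambda$ and a potential for which $h_\Lambda$ has simple spectrum. The normal-ordered monomials in the eigenmodes span the operators on $\Lambda$. Those with $I\ne J$ have zero expectation, and those with $I=J$ commute with $\hat H_\Lambda$. So the reduced density matrix of $\rho$ on $\Lambda$ commutes with $\hat H_\Lambda$ for a dense set of potentials, and therefore for all potentials.

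It then commutes with every $\hat n_x=\hat c_x^\dagger\hat c_x$, so it is diagonal in the occupation basis. It also commutes with the hopping, so configurations that differ by one hop have equal weight. As $\Lambda$ is connected, the weight depends only on the particle number. This holds for every cube, so the occupations are exchangeable. By de Finetti's theorem, $\rho$ is a mixture of the $\rho_p$. \eop

The failure of the GGE reported in Refs.~\cite{ZSS,ZS} can be proved in the same way. Let the $\rho_L$ be Gaussian without pairing. The GGE is the Gaussian state with the same occupations of the eigenmodes of $h_L$. For $x\ne y$, Wick's theorem gives $\langle\hat n_x\hat n_y\rangle=G_{xx}G_{yy}-|G_{xy}|^2$, as in Ref.~\cite{ZS}. The gaps of $h_L$ are almost surely nondegenerate (SM), so averaging over time and combining the terms $(\mu,\nu)$ and $(\nu,\mu)$ gives
\begin{equation}\label{e:gge}
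\langle\hat n_x\hat n_y\rangle_{\rm GGE}-\overline{\langle\hat n_x\hat n_y\rangle}
=\sum_{\mu<\nu}|G^L_{\mu\nu}|^2\big[u^L_\mu(x)u^L_\nu(y)-u^L_\nu(x)u^L_\mu(y)\big]^2 .
\end{equation}
The superscript marks finite-volume quantities. By Lemma~\ref{l:conv}, the term belonging to two localized eigenfunctions converges to its infinite-volume value. If $G(0)$ is not a multiple of the identity, that value is positive by Theorem~\ref{t:one}(a) and \eqref{e:minors}. Under (L), therefore, the $\liminf_L$ of \eqref{e:gge} is almost surely positive for \emph{every} pair $x\ne y$.

To summarize, localized states in any part of the spectrum rule out a stationary state, unless the system starts in a mixture of infinite-temperature states. Since the Anderson model always has such states at its band edges, this includes the weakly disordered model in three dimensions, for which absolutely continuous spectrum has recently been reported~\cite{AC}. Our lower bounds are explicit sums, but we have not estimated their size, which may be very small at weak disorder. We have not treated pairing terms, as in the Ising chain, or interactions. Interactions are expected to dephase the oscillations even in a localized system~\cite{Serbyn}.

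\clearpage
\begin{center}\textbf{SUPPLEMENTARY MATERIAL}\end{center}

We write $V_\Lambda$ for the potential on $\Lambda$. All exceptional sets below are projections of Borel subsets of Polish spaces. They are therefore measurable, and Fubini's theorem applies to them.

\section*{A. Averaging over several energies}

If two potentials $V,V'$ differ only on a finite set $S$, with real eigenpairs $(\epsilon,u)$ and $(\epsilon',u')$, then
\begin{equation}\label{e:HF}
(\epsilon-\epsilon')\langle u,u'\rangle=\sum_{a\in S}(V_a-V'_a)\,u(a)u'(a).
\end{equation}
For $|S|=n$ and eigenfunctions $u_1,\dots,u_n$, put $\mathcal J_S=\det[u_i(a)^2]_{i\le n,\,a\in S}$. The first lemma is a several-energy form of spectral averaging~\cite{SW}. The determinant $\mathcal J_S$ is the Jacobian used in Klopp's decorrelation estimates~\cite{Klopp}.

\begin{lemma}\label{l:avg}
Let $\mathcal E$ be a set of pairs $(\beps,V_{S^c})$, $\beps\in\R^n$, which is null for the product of Lebesgue measure and the law of $V_{S^c}$. Almost surely, no $n$ real eigenfunctions with energies $\beps$ have both $\mathcal J_S\ne0$ and $(\beps,V_{S^c})\in\mathcal E$.
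\end{lemma}

\emph{Proof.} Fix $V_{S^c}$ such that the section $\mathcal N\subset\R^n$ of $\mathcal E$ is null. By separability, the $n$-tuples of unit vectors with $\mathcal J_S\ne0$ can be covered by countably many balls with the following property: for any two tuples in one ball, $[u_i(a)u_i'(a)]$ has a uniformly bounded inverse. Within such a ball, \eqref{e:HF} gives $|V_S-V_S'|\le C|\beps-\beps'|$. The offending $V_S$ thus lie in countably many Lipschitz images of subsets of $\mathcal N$. These images are null. \eop

The next lemma is known~\cite{JL}; we include a short proof.

\begin{lemma}\label{l:nodes}
Almost surely no eigenfunction vanishes at any site. In particular, all eigenvalues are simple.
\end{lemma}

\emph{Proof.} It suffices to exclude $u(a)\ne0=u(x)$ for each pair of neighbors $a,x$. Let $h_0$ be $h$ with $V_a$ set to zero. The function $g(z)=\langle\delta_x,(h_0-z)^{-1}\delta_a\rangle$ behaves as $-K_{xa}z^{-2}$ at infinity, so it is not identically zero. It is a linear combination of Herglotz functions, so $g(\epsilon+i0)\ne0$ for almost every $\epsilon$.

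Now $(h_0-\epsilon)u=-V_au(a)\delta_a$. If $\epsilon$ is not an eigenvalue of $h_0$, then $V_a\ne0$ and $-V_au(a)(h_0-\epsilon-i\eta)^{-1}\delta_a\to u$ as $\eta\downarrow0$. Then $u(x)=0$ forces $g(\epsilon+i0)=0$. So $\epsilon$ lies in a null set that does not depend on $V_a$, and Lemma~\ref{l:avg} with $S=\{a\}$ applies. Finally, a degenerate eigenspace would contain a function with a zero. \eop

The eigenvalues are thus the atoms of the spectral measure at the origin. We label them measurably by decreasing weight, breaking ties by energy, and we take $u_\mu(0)>0$. Statements about given labels refer to the event that these eigenfunctions exist.

We also need the absence of resonances. Related estimates appear in Refs.~\cite{Klopp,FKS}.

\begin{lemma}\label{l:squares}
Almost surely the functions $u_\mu^2$ are linearly independent, and no nontrivial finite integer combination of the $\epsilon_\mu$ vanishes.
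\end{lemma}

\emph{Proof.} Almost surely the $V_x$ are algebraically independent over the countable field $\F$ generated by the $K_{xy}$. Assume this and Lemma~\ref{l:nodes}, and suppose that $\sum_{i=1}^nb_iu_i^2\equiv0$. With $e$ the first unit vector, the eigenvalue equation reads
\begin{equation}\label{e:rec}
K_{y,y+e}\,u_i(y+e)=(\epsilon_i-V_y)u_i(y)-\sum_{y'\ne y+e}K_{yy'}u_i(y').
\end{equation}

Take a cube $B$ of side $\ell$, and order its sites layer by layer in the direction $e$. Form $\F_0$ by adjoining to $\F$ the $b_i$, the $\epsilon_i$, and the values of the $u_i$ on the first layer and on the outer boundary of $B$. Its transcendence degree over $\F$ is $O(\ell^{d-1})$. Call $y\in B$ \emph{free} if $V_y$ is transcendental over the field generated by $\F_0$ and all earlier potentials in $B$. The number of free sites is the transcendence degree of $\F_0(V_B)$ over $\F_0$, which is at least $\ell^d-O(\ell^{d-1})$. For large $\ell$, some subcube $B'$ of side $2n+5$ therefore consists of free sites. Let $x$ be its center.

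Let $\F_1$ be generated by $\F_0$ and the potentials in the layers of $B$ before that of $x$. By \eqref{e:rec}, the values of the $u_i$ in $B$, up to and including the layer of $x$, lie in $\F_1$. Iterating \eqref{e:rec} writes $u_i(x+(n+1)e)$ as a polynomial $\Pi_i$ over $\F_1$. Its variables are potentials in $B'$, in the layer of $x$ and in later layers. These are algebraically independent over $\F_1$, so $\sum_ib_i\Pi_i^2=0$ holds as a polynomial identity.

The variable $V_x$ enters only through $u_i(x+e)$. So $\Pi_i$ is affine in $V_x$, with coefficient $\kappa\,u_i(x)\,q(\epsilon_i)$. Here $\kappa\ne0$ and the polynomial $q$ do not depend on $i$, and
\[
q(z)=\prod_{j=1}^n(z-v_j)+\text{terms of total degree less than $n$ in $z$ and the potentials},\qquad v_j=V_{x+je}.
\]
Indeed, only the straight path from $x+e$ to $x+(n+1)e$ collects $n$ factors $z-V_y$. The coefficient of $V_x^2$ in the identity gives
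\begin{equation}\label{e:q}
\sum_ib_i\,u_i(x)^2\,q(\epsilon_i)^2=0 .
\end{equation}

Set all variables except $v_1,\dots,v_n$ to zero. The polynomial $q$ is monic in $z$. The top-degree parts of its other $n$ coefficients are, up to signs, the elementary symmetric polynomials in the $v_j$. These coefficients are therefore algebraically independent over $\R$. Since the $\epsilon_i$ are distinct, so are the polynomials $q(\epsilon_1),\dots,q(\epsilon_n)$, by Vandermonde's determinant. Then \eqref{e:q} forces $b_iu_i(x)^2=0$, so all $b_i$ vanish.

Consequently any $n$ distinct eigenfunctions have $\mathcal J_S\ne0$ for some $S$. Lemma~\ref{l:avg}, applied to each $S$ and each integer hyperplane in $\R^n$, gives the second claim. \eop

\section*{B. Proof of the transfer theorem}

We use two standard facts.
\begin{itemize}
\item[(F1)] A subset of $\C^m$ defined by polynomial equations, inequations and quantifiers is constructible (Chevalley). It either lies in an algebraic hypersurface or contains the complement of one. The real points of a hypersurface are Lebesgue null.
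\item[(F2)] A system of $n$ polynomial equations in $n$ unknowns, of degree at most one in each unknown, has at most $n!$ isolated solutions (multihomogeneous B\'ezout bound~\cite{MS}).
\end{itemize}
A solution is \emph{nondegenerate} if its Jacobian is nonzero. It is then isolated. The count $n!$ is familiar from the additive inverse eigenvalue problem~\cite{Friedland}. Genericity and monodromy arguments related to the next lemma, for finite and periodic graphs, appear in Refs.~\cite{LG,FL}.

\begin{lemma}\label{l:finite}
Let $P$ be detectable, and let $\Lambda_0$ be a cube that contains a detecting set. There is a nonzero polynomial $Q$ on $\C^{\Lambda_0}$ with the following property. If $Q(V)\ne0$, then $h_{\Lambda_0}$ has simple spectrum, and $P\ne0$ on every ordered $n$-tuple of eigenvectors with distinct eigenvalues.
\end{lemma}

\emph{Proof.} Put a large potential on the added sites. As it tends to infinity, the resolvent converges in norm to that of the detecting set, extended by zero. So $P$ is detected on $\Lambda_0$. After a small perturbation, the whole spectrum is simple.

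Let $\mathcal V$ be the set of complex potentials with simple spectrum. It is the complement of the discriminant, hence connected. We show that loops in $\mathcal V$ produce all permutations of the eigenvalues.

Consider the region where $|V_x-V_y|>2\|K\|$ for all $x\ne y$. There each disc $|z-V_x|\le\|K\|$ contains exactly one eigenvalue, so the eigenvalues are labeled continuously by sites. The region is path connected: join two configurations of distinct points in the plane, and dilate the path. For a bond $xy$, put $V_x=w$ and $V_y=-w$. Let $w$ start at a large real value and encircle $iK_{xy}$ once, without encircling $-iK_{xy}$. This exchanges $\pm(w^2+K_{xy}^2)^{1/2}$. Make the other potentials large and far apart. Then two eigenvalues stay uniformly close to these two functions, and the rest stay in their own discs. The loop thus transposes $x$ and $y$. Such transpositions generate the full symmetric group, because $\Lambda_0$ is connected.

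It follows that the space of tuples $(V,\epsilon_1,\dots,\epsilon_n)$, with $V\in\mathcal V$ and the $\epsilon_i$ distinct eigenvalues, is a \emph{connected} finite cover of $\mathcal V$. Eigenvectors can be chosen locally holomorphic, and $P$ is nonzero at one point. So $P=0$ defines a proper analytic subset of the cover. Its projection to $\mathcal V$ has measure zero and is constructible. By (F1) it lies in the zero set of a nonzero polynomial. Multiplying this polynomial by the discriminant gives $Q$. \eop

For a finite set $\Lambda$, call a real $\epsilon$ \emph{regular} if every $f\in\R^\Lambda$ has a unique extension $W_\epsilon f\in\ell^2(\Z^d)$ with $(h-\epsilon)W_\epsilon f=0$ outside $\Lambda$. Both this property and $W_\epsilon$ depend only on $\epsilon$ and $V_{\Lambda^c}$.

\begin{lemma}\label{l:reg}
Almost surely every eigenvalue of $h$ is regular for every finite $\Lambda$.
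\end{lemma}

\emph{Proof.} Fix $V_{\Lambda^c}$ and $a\in\Lambda$. Discard the countably many eigenvalues of $h_{\Lambda^c}$. For all other $\epsilon$, extensions are unique when they exist. If such an $\epsilon$ is not regular, the real $\ell^2$ functions that solve the equation outside $\Lambda$ form a space of dimension at most $|\Lambda|-1$.

A nowhere vanishing eigenfunction $u$ belongs to this space. It determines $V_x=\epsilon-(Ku)(x)/u(x)$ on $\Lambda$, and this formula is unchanged when $u$ is rescaled. So $V_{\Lambda\setminus\{a\}}$ lies in a smooth image of a manifold of dimension at most $|\Lambda|-2$. That image is null in $\R^{|\Lambda|-1}$. Now apply Lemmas~\ref{l:avg} and \ref{l:nodes} with $S=\{a\}$. \eop

\emph{Proof of Theorem~\ref{t:transfer}.} By Lemma~\ref{l:squares}, it suffices to fix a set $S$ of $n$ sites and to exclude eigenfunctions with $\mathcal J_S\ne0$ and $P=0$. Choose a cube $\Lambda_0\supset S$ and a polynomial $Q$ as in Lemma~\ref{l:finite}. Let $\partial$ be the outer boundary of $\Lambda_0$, and let $\Lambda=\Lambda_0\cup\partial$.

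\emph{Step 1: the isolated cube.} For $\beps\in\C^n$ and $w=V_{\Lambda_0\setminus S}$ complex, consider the equations
\begin{equation}\label{e:inv}
\det(h_{\Lambda_0}-\epsilon_i)=0,\qquad i=1,\dots,n,
\end{equation}
in the unknowns $V_S$. Call $(\beps,w)$ \emph{good} if the $\epsilon_i$ are distinct and there are $n!$ distinct nondegenerate solutions, with $Q\ne0$ at each.

Scale $\beps$, $w$ and $V_S$ by a factor $\lambda$, which amounts to replacing $K$ by $K/\lambda$. Let the entries of $(\beps,w)$ be pairwise distinct. At $1/\lambda=0$, the solutions $V_S$ are the $n!$ permutations of $\beps$, and all are nondegenerate. By the implicit function theorem they persist, for large $\lambda$, on a ball of values of $(\beps,w)$. Each branch $(\beps,w)\mapsto V_{\Lambda_0}$ is $C^1$ close to a permutation of coordinates, so it is an open map. Hence $Q$ does not vanish identically on any branch, and the good set has nonempty interior.

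By (F1), the good set contains the complement of a hypersurface. So for almost every real $\beps$ there is a complex $w^*$ such that $(\beps,w^*)$ is good.

\emph{Step 2: reduction to a finite system.} Fix such an $\beps$, and fix $V_{\Lambda^c}$ for which all the $\epsilon_i$ are regular. Define matrices on $\Lambda$ by
\[
M_if=\big[(h-\epsilon_i)W_{\epsilon_i}f\big]_\Lambda .
\]
They have the following properties.
\begin{itemize}
\item $M_i$ is symmetric, because $h$ is.
\item $M_i$ is a fixed matrix plus the diagonal matrix $V_\Lambda$. We may therefore allow $V_\Lambda$ to be complex.
\item The rows of $M_i$ indexed by $\Lambda_0$ are those of $h_\Lambda-\epsilon_i$.
\item $W_{\epsilon_i}f=f$ when $f$ is supported in $\Lambda_0$.
\end{itemize}
Let $Z\subset\C^{\Lambda\setminus S}$ be the set of potentials for which the system
\begin{equation}\label{e:inv2}
\det M_i=0,\qquad i=1,\dots,n,
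\end{equation}
has a nondegenerate solution $V_S$ with nonzero vectors $f_i\in\ker M_i$ such that $P(W_{\epsilon_1}f_1,\dots,W_{\epsilon_n}f_n)=0$. This set is constructible.

Suppose that the $\epsilon_i$ are simple eigenvalues of $h$, whose eigenfunctions have $\mathcal J_S\ne0$ and $P=0$. Then $\ker M_i$ is spanned by $f_i=u_i|_\Lambda$. The adjugate of $M_i$ is thus $\kappa_if_if_i^T$ with $\kappa_i\ne0$, and $\partial\det M_i/\partial V_a=\kappa_iu_i(a)^2$. The Jacobian of \eqref{e:inv2} is $\mathcal J_S\prod_i\kappa_i\ne0$. Hence $V_{\Lambda\setminus S}\in Z$.

\emph{Step 3: $Z$ is small.} For $y\in\partial$ put $s_y=1/V_y$, and multiply row $y$ of $M_i$ by $s_y$. The new matrices are polynomial in $s$, and at $s=0$ they equal
\[
\begin{pmatrix}h_{\Lambda_0}-\epsilon_i&*\\0&\mathbb 1\end{pmatrix}.
\]
At $s=0$, therefore, the equations reduce to \eqref{e:inv}. The kernels consist of eigenvectors of $h_{\Lambda_0}$ extended by zero, which $W_{\epsilon_i}$ leaves unchanged. So at $(w,s)=(w^*,0)$ there are $n!$ nondegenerate solutions, each with one-dimensional kernels and $P\ne0$.

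These properties persist in a neighborhood of $(w^*,0)$. Where all $s_y\ne0$, we obtain $n!$ nondegenerate solutions of \eqref{e:inv2}, each with $P\ne0$. Each $\det M_i$ has degree at most one in each unknown, so by (F2) there are no other nondegenerate solutions. Thus $Z$ misses a nonempty open set. By (F1), its real points are null.

By Fubini's theorem, the pairs $(\beps,V_{S^c})$ with all $\epsilon_i$ regular and $V_{\Lambda\setminus S}\in Z$ form a null set. Step 2 and Lemmas~\ref{l:avg}, \ref{l:nodes} and \ref{l:reg} complete the proof. \eop

\section*{C. The infinite system at long times}

Let $\Pi_c$ project onto the continuous spectral subspace of $h$. It may contain both absolutely continuous and singular continuous parts.

\begin{lemma}\label{l:cont}
Let $\Omega=\sum_\mu k_\mu\epsilon_\mu$ be a fixed nontrivial finite integer combination. Let
\[
g(t)=\rho\big(\hat c^{\sigma_1}(f_1(t))\cdots\hat c^{\sigma_r}(f_r(t))\big),\qquad\sigma_j=\pm,
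\]
where each $f_j(t)$ is either a time-independent $u_\mu$ or $e^{i\sigma_jht}\Pi_c\delta_{x_j}$. Then $b_T=T^{-1}\int_0^Te^{i\Omega t}g(t)\,dt$ tends to zero in probability.
\end{lemma}

\emph{Proof.} By Lemma~\ref{l:squares}, almost surely $\sum_\mu k_\mu u_\mu(a)^2\ne0$ at some site $a$. It suffices to work on this event for one fixed $a$. Since $|b_T|\le1$, we may also fix all potentials except $v=V_a$.

By the theorems of Lusin and Egorov, almost all the relevant $v$ are covered by countably many compact sets $\mathcal C$ with the following three properties.
\begin{enumerate}
\item The finitely many vectors $u_\mu$ and $\Pi_c\delta_{x_j}$ involved are norm continuous in $v\in\mathcal C$.
\item $T^{-1}\int_0^T|\langle\delta_a,e^{\pm iht}\Pi_c\delta_{x_j}\rangle|\,dt\le\eta_T$ on $\mathcal C$, where $\eta_T\to0$. For each single $v$, the convergence is Wiener's theorem.
\item $|\Omega(v)-\Omega(v')|\ge\kappa|v-v'|$ on $\mathcal C$, for some $\kappa>0$.
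\end{enumerate}
To obtain property 3, note that by \eqref{e:HF} and property 1 the difference quotient of $\Omega$ tends to $\sum_\mu k_\mu u_\mu(a)^2\ne0$, uniformly near the diagonal. One then subdivides $\mathcal C$.

Fix $m>0$. For $v,v'\in\mathcal C$ with $|v-v'|\le m/T$, and $0\le t\le T$, Duhamel's formula and property 2 give
\[
\big\|\big(e^{\pm ih(v')t}-e^{\pm ih(v)t}\big)\Pi_c(v)\delta_{x_j}\big\|\le m\eta_T .
\]
With property 1, this shows that $\sup_{t\le T}|g_v(t)-g_{v'}(t)|\to0$ uniformly over such pairs.

Cover $\mathcal C$ by at most $1+T\,{\rm diam}(\mathcal C)/m$ intervals $I$ of length $m/T$ that meet it. Pick $v_I\in I\cap\mathcal C$, and put $F_I(\omega)=T^{-1}\int_0^Te^{i\omega t}g_{v_I}(t)\,dt$. Then $b_T(v)=F_I(\Omega(v))+o(1)$ on $I\cap\mathcal C$, uniformly in $I$. Property 3 and Plancherel's theorem give
\[
\int_{I\cap\mathcal C}|F_I(\Omega(v))|^2dv\le\frac1\kappa\int_\R|F_I(\omega)|^2d\omega\le\frac{2\pi}{\kappa T}.
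\]
Summing over $I$ yields $\limsup_T\int_{\mathcal C}|b_T|^2dv\le2\pi\,{\rm diam}(\mathcal C)/(\kappa m)$. Now let $m\to\infty$. \eop

\emph{Proof of Proposition~\ref{p:lines} for the infinite system.} Fix a list $\bmu$ of $2k$ labels. In each creation and annihilation operator of $\hat A$, insert
\[
\delta_x=\sum_\nu u_\nu(x)u_\nu+\Pi_c\delta_x .
\]
Cutting the sum at $\nu\le N$ changes $A(t)$ by an amount that tends to zero as $N\to\infty$, uniformly in $t$. What remains is a finite sum of terms $e^{i\Omega't}g(t)$ with bounded time-independent coefficients. Here $g$ is as in Lemma~\ref{l:cont}, and $\Omega'$ is a signed sum of at most $2k$ eigenvalues.

The integer combination $\Omega'-\Omega_\bmu$ is trivial in only one case. The term must have degree $2k$, its creation operators must carry $\mu_1,\dots,\mu_k$, and its annihilation operators must carry the other $k$ labels. By antisymmetry, these terms add up to $a_\bmu e^{i\Omega_\bmu t}$. Lemma~\ref{l:cont} disposes of all the others, so
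\begin{equation}\label{e:bohr}
\frac1T\int_0^Te^{-i\Omega_\bmu t}A(t)\,dt\to a_\bmu\quad\text{in probability.}
\end{equation}
The same argument gives the limit zero for an operator of degree less than $2k$.

By Lemma~\ref{l:squares}, the $\Omega_\bmu$ are distinct and nonzero. Any finitely many of the functions $e^{i\Omega_\bmu t}$, together with the constant, thus become orthonormal for the time average as $T\to\infty$. Bessel's inequality bounds $\delta_A^2(T)$ from below by the corresponding finite sum of $|a_\bmu|^2$, up to an error that vanishes in probability. In particular $\Delta_A\le\|\hat A\|^2$. Enlarging the finite set proves the statement in probability.

There are only countably many normal-ordered monomials and lists $\bmu$. Along a single deterministic sequence of times $T$, the limits \eqref{e:bohr} therefore hold almost surely for all of them. By linearity they hold for all $\hat A$ at once. This gives the bound on $\limsup_T\delta_A^2(T)$. \eop

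\section*{D. Finite systems and the thermodynamic limit}

The eigenvalues of $h_L$ almost surely satisfy no nontrivial integer relation. To see this, fix a nonzero integer vector $(k_i)$. The product $\prod_\pi\sum_ik_{\pi(i)}\epsilon^L_i$ over all permutations $\pi$ is a polynomial in $V$. It is nonzero at large multiples of a potential with rationally independent entries.

Expanding $A(t)$ in the eigenmodes of $h_L$ and using Parseval's identity therefore gives
\begin{equation}\label{e:fin}
\delta^2_{A,L}\ge\sum_\bmu|a^L_\bmu|^2,\qquad
\delta^2_{xy,L}=\sum_{\mu\ne\nu}u^L_\mu(x)^2u^L_\nu(y)^2|G^L_{\mu\nu}|^2 .
\end{equation}
The second formula is that of Ref.~\cite{ZSS}.

We use Minami's estimate~\cite{Minami}. For independent potentials with densities bounded by $b$, the probability that $h_L$ has two or more eigenvalues in an interval $I$ is at most $C(b|I||\Lambda_L|)^2$. The use made of it here follows Klein and Molchanov~\cite{KM}.

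\begin{lemma}\label{l:conv}
Almost surely, each localized $u_\mu$ is the norm limit of normalized eigenvectors $u_\mu^L$ of $h_L$, and $\epsilon^L_\mu\to\epsilon_\mu$.
\end{lemma}

\emph{Proof.} Cover the uniformly bounded spectrum by $O(1/\eta)$ overlapping intervals of length $2\eta$. By Minami's estimate, two eigenvalues of $h_L$ are within $\eta$ of each other with probability $O(\eta L^{2d})$. Take $\eta=L^{-2d-2}$. By the Borel-Cantelli lemma, almost surely all spacings exceed $\eta$ for large $L$.

Let $f_L$ be the restriction of $u_\mu$ to $\Lambda_L$. Then $r_L=\|(h_L-\epsilon_\mu)f_L\|$ decays faster than every power of $L$, because only boundary sites contribute. At most one eigenvalue of $h_L$ lies within $\eta/2$ of $\epsilon_\mu$. The component of $f_L$ along all other eigenvectors has norm at most $2r_L/\eta\to0$. Since $f_L\to u_\mu$, the claim follows. \eop

\emph{Proof of Proposition~\ref{p:lines} for finite systems.} Distinct localized eigenfunctions have distinct approximants for large $L$. Since $\rho_L\to\rho$ on local operators and $\|\hat c^\pm(f)\|=\|f\|$, Lemma~\ref{l:conv} gives $a^L_\bmu\to a_\bmu$ for every list of localized eigenfunctions. Now apply Fatou's lemma to \eqref{e:fin}. \eop

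\emph{Proof of the limit in Theorem~\ref{t:one}(b).} Suppose that all $u_\mu$ are localized. Fix $N$, no larger than their number. Let $\mathcal R_L$ be the set of eigenvectors of $h_L$ other than $u^L_1,\dots,u^L_N$.

The spectral measure of $h_L$ at $x$ converges weakly to that of $h$, because the moments converge. By Lemma~\ref{l:conv}, this remains true after the first $N$ atoms are removed from both. Atoms of weight at least $\eta$ along a subsequence produce an atom of weight at least $\eta$ in the limit. Hence
\[
\limsup_L\,\max_{u\in\mathcal R_L}u(x)^2\le\eta_N(x):=\sup_{\mu>N}u_\mu(x)^2,
\]
where an empty supremum is zero.

Since $0\le G^L\le\mathbb 1$, each row and each column of $|G^L_{\mu\nu}|^2$ sums to at most one. Also $\sum_\nu u^L_\nu(y)^2=1$. The terms of the second sum in \eqref{e:fin} with at least one index in $\mathcal R_L$ therefore add up to at most $\eta_N(x)+\eta_N(y)+o(1)$. The finitely many other terms converge to terms of $\Delta_{xy}$. So
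\[
\limsup_L\delta^2_{xy,L}\le\Delta_{xy}+\eta_N(x)+\eta_N(y).
\]
The last two terms tend to zero as $N$ exhausts the eigenfunctions. With the lower bound, this proves $\delta^2_{xy,L}\to\Delta_{xy}$. \eop

\end{document}
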